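\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Higher Nash blowups of rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Note}[Th]{Notation}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem*{Ques}{Question}
\newtheorem*{Def}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
We determine, for every $n>0$, the rational double points whose $n$-th Nash blowup is smooth: they are $A_1$ for all $n$, and $A_2$ for $n\geq 2$. Thus Toh-yama's theorem that no higher Nash blowup resolves $A_3$ extends to every $A_k$ with $k\geq 3$, to every $D_k$, and to $E_6$, $E_7$ and $E_8$. We also extend it to every normal toric surface whose minimal resolution contains a chain of three $(-2)$-curves.
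\end{abstract}

\maketitle

\section*{Introduction}

All varieties are defined over $\C$. Higher Nash blowups, introduced in \cite{OZ} and \cite{Y1}, replace a singular point by the limits of the infinitesimal neighborhoods of nearby smooth points.

\begin{Def}[\cite{Y1}]
Let $X$ be a variety of dimension $d$, let $n>0$, and put $N=\binom{d+n}{d}$. For a smooth point $P$, denote by $P^{(n)}$ the subscheme defined by $\m_P^{n+1}$. The $n$-th Nash blowup $\Nash_n(X)$ is the closure of the set of all pairs $(P,[P^{(n)}])$ in $X\times\Hilb_N(X)$, with its reduced structure.
\end{Def}

Yasuda \cite{Y1} proved that $\Nash_n(X)$ is smooth for $n\gg0$ when $X$ is a curve, and conjectured the same in every dimension. He later proposed the $A_3$-singularity as a counterexample \cite{Y2}. Toh-yama \cite{T1} confirmed this: for every $n>0$, the $n$-th Nash blowup of $A_3$ and its normalization are singular. Duarte and N\'u\~nez-Betancourt \cite{DN} carried that result over to positive characteristic. One example does not show how widespread the failure is, and the first test is the following.

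\begin{Ques}
Which rational double points are resolved by a higher Nash blowup, and for which $n$?
\end{Ques}

We give a complete answer.

\begin{MainTh}
Let $n>0$.
\begin{enumerate}
\item Let $X$ be a surface with at most rational double points. Then $\Nash_n(X)$ is smooth if and only if every singular point is of type $A_1$, or of type $A_2$ with $n\geq2$.
\item Let $X$ be a normal affine toric surface whose minimal resolution contains a chain of three $(-2)$-curves. Then $\Nash_n(X)$ is singular.
\item If $X$ has a point of type $A_k$ $(k\geq3)$, $D_k$ $(k\geq6)$, $E_7$ or $E_8$, then the normalization of $\Nash_n(X)$ is singular too.
\end{enumerate}
\end{MainTh}

The case $A_3$ of (3) is quoted from \cite{T1}; nothing else in the proof depends on that paper. Assertion (3) is false for $D_4$, since the normalization of its second Nash blowup is the minimal resolution (Remark \ref{D4normal}). We do not determine all $n$ for which the normalization is smooth in the cases $D_4$, $D_5$ and $E_6$.

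For $n=1$, the Nash blowups of rational double points were computed by Gonzalez-Sprinberg \cite{GS}, and the toric surfaces with smooth Nash blowup were classified by Cruz-Fuentes \cite{CF}. For higher $n$, Duarte \cite{D} described the normalization in the toric case by a Gr\"obner fan, and computations for toric surfaces are reported in \cite{T2}. Ch\'avez-Mart\'inez \cite{C} showed that the normalization of $\Nash_k(A_k)$ dominates the minimal resolution. The monomial bases of Lemma \ref{columns} are, in the case of $A_k$, among those constructed in \cite{C}.

Our method does not require the computation of a Gr\"obner cone, and it applies to non-toric surfaces. If $\Nash_n(X)$ is smooth, it arises from the minimal resolution by blowing up points. Certain divisors must then appear on it, and its local rings must contain functions with prescribed leading terms. These local rings are generated by the coefficients in a basis of $n$-jets. We choose a basis for which the coefficients can be estimated, and find that a required divisor or function is missing.

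Section 1 sets up these obstructions. Section 2 treats toric surfaces, and Section 3 treats type $D$. In Section 4 we treat type $E$ and finish the proof.

\section{Charts of higher Nash blowups and obstructions to smoothness}

\begin{Note}
Let $X=\Spec S$ be a normal affine surface with function field $K$ and minimal resolution $\widetilde X$.
\begin{enumerate}
\item We put $m=n+1$, $N=m(m+1)/2$ and $Y=\Nash_n(X)$.
\item Let $L$ be a field containing $K$. The inclusion $S\subset L$ is an $L$-point $P$ of $X$, and also of $Y$. The space $V=(L\otimes_\C S)/\m_P^m$ has dimension $N$ over $L$. We write $[f]$ for the class in $V$ of $f\in L\otimes S$, or of $f\in S=1\otimes S$.
\item Let $(e_\alpha)_{\alpha\in I}$ be a family in $L\otimes S$. A subset $B\subset I$ is a \emph{base} if $([e_\beta])_{\beta\in B}$ is a basis of $V$. Its \emph{coefficients} $c_{\alpha\beta}\in L$ are defined by
\[
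[e_\alpha]=\sum_{\beta\in B}c_{\alpha\beta}[e_\beta]\qquad(\alpha\notin B).
\]
\end{enumerate}
\end{Note}

The first lemma restates the usual affine charts of the Hilbert scheme (cf.\ \cite{H}).

\begin{Lem}\label{chart}
Let $B$ be a base.
\begin{enumerate}
\item Let $S\subset A\subset L$ be a ring. If the $e_\alpha$ generate the $A$-module $A\otimes S$ and all $c_{\alpha\beta}$ lie in $A$, then $P$ extends to a morphism $\Spec A\to Y$.
\item If the $e_\alpha$ form a $\C$-basis of $S$, then $\Spec S[c_{\alpha\beta}]$ is an open subset of $Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The image of $A\otimes S$ in $V$ is a quotient ring which is free of rank $N$ over $A$. It defines $\Spec A\to X\times\Hilb_N(X)$. This morphism extends $P$, so it factors through $Y$.

(2) The $c_{\alpha\beta}$ are regular on the open subset of $Y$ where the $e_\beta$ form a basis of the corresponding quotient of $S$. So this open subset maps to $\Spec S[c_{\alpha\beta}]$, and (1) gives the inverse.
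\end{proof}

Let $v$ be a discrete valuation of $L$ whose restriction to $K$ is divisorial and centered at a closed point of $X$. We say that $v$ \emph{appears} on a modification of $X$ if its center there is a curve. This property is unchanged by normalization.

\begin{Lem}\label{appear}
Let $R$ be the valuation ring of $v$, and put $A=\C+\m_R$. Suppose that the $e_\alpha$ generate $A\otimes S$ and that $v(c_{\alpha\beta})\geq0$ for all $\alpha,\beta$. Then $v$ appears on $Y$ if and only if the residue of some $c_{\alpha\beta}$ is not in $\C$.
\end{Lem}

\begin{proof}
If all residues lie in $\C$, then $\Spec R\to Y$ factors through $\Spec A$ by Lemma \ref{chart}, so the center is a closed point. Conversely, let the center be a closed point $[Z]$. The reductions of the $e_\alpha$ modulo $\m_R$ lie in $S$. The residues of the $c_{\alpha\beta}$ express them in a basis of $\mathcal O_Z$, and hence lie in $\C$.
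\end{proof}

Now let $Q$ be an exceptional point of $\widetilde X$, with formal coordinates $p,q$. We identify a monomial valuation $v$ in these coordinates with the point $(v(p),v(q))$ of the quadrant.

\begin{Lem}\label{resolution}
Let $Y'$ be a resolution of $X$.
\begin{enumerate}
\item Every exceptional curve of $\widetilde X$ appears on $Y'$.
\item If a valuation centered at $Q$ appears on $Y'$, then so does $(1,1)$.
\item The two axes and the monomial valuations which appear on $Y'$ are the rays of a regular fan. Each two-dimensional cone corresponds to a point of $Y'$, at which the monomials of the dual basis are formal coordinates.
\end{enumerate}
\end{Lem}

\begin{proof}
The morphism $Y'\to\widetilde X$ is a composition of blowups of points, which gives (1) and (2). If it is not an isomorphism over $Q$, blow up $Q$ and apply induction at the points with coordinates $(p,q/p)$ and $(p/q,q)$. This gives (3).
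\end{proof}

\begin{Lem}\label{cusp}
Let $v$ be a primitive monomial valuation at $Q$ which appears on $Y$. Let $u,t$ be a basis of the Laurent monomials in $p,q$, with $v(u)=0$ and $v(t)=1$. Assume that the quadrant contains valuations $v'$ with $v'(u)>0$, and that $v'(t)>0$ for all of them. Take $L=\C((u))((t))$ and
\[
\mathcal A=\C[[u]]+\C[[u]]\,t+t^2\,\C((u))[[t]].
\]
If $P$ extends to $\Spec\mathcal A\to Y$, then $Y$ is singular.
\end{Lem}

\begin{proof}
Suppose that $Y$ is smooth. In the fan of Lemma \ref{resolution}, let $v'$ be the primitive generator adjacent to $v$ with $v'(u)=1$. The corresponding point $Q'\in Y$ has formal coordinates $u$ and $tu^{-l}$, where $l=v'(t)\geq1$. The valuation ring $\C[[u]]+t\,\C((u))[[t]]$ dominates both $\mathcal O_{Y,Q'}$ and the local ring $\mathcal A$. Hence $\mathcal O_{Y,Q'}\subset\mathcal A$.

Choose $f\in\mathcal O_{Y,Q'}$ congruent to $tu^{-l}$ modulo $(u,tu^{-l})^2$. The coefficient of $t$ in $f$ has a pole of order $l$, so $f\notin\mathcal A$. This is a contradiction.
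\end{proof}

Finally we consider jets on a torus. Let $\m\subset\C[\Z^2]$ be the ideal of the identity, and let $\langle\alpha\rangle$ be the class of the monomial $\chi^\alpha$ in $\C[\Z^2]/\m^m$. If $X$ is toric, translation by $P$ identifies $V$ with $L\otimes\C[\Z^2]/\m^m$, and $[\chi^\alpha]$ with $\chi^\alpha\langle\alpha\rangle$. Therefore, for the family of monomials of $S$,
\begin{equation}\label{toriccoef}
c_{\alpha\beta}=a_{\alpha\beta}\chi^{\alpha-\beta},\qquad\text{where }\ \langle\alpha\rangle=\sum_{\beta\in B}a_{\alpha\beta}\langle\beta\rangle,\quad a_{\alpha\beta}\in\C .
\end{equation}
Bases are supplied by a classical interpolation argument \cite{R}.

\begin{Lem}\label{lines}
Let $\Lambda_0,\Lambda_1,\dots$ be distinct parallel lines. Let $B\subset\Z^2$ consist of $m-l$ points of $\Lambda_l$ for each $l<m$. Then $(\langle\beta\rangle)_{\beta\in B}$ is a basis, and $a_{\alpha\beta}=0$ if $\alpha\in\Lambda_l$ and $\beta\in\Lambda_{l'}$ with $l<l'$.
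\end{Lem}

\begin{proof}
Invariant differential operators identify the dual of $\C[\Z^2]/\m^m$ with the polynomials of degree $<m$ on the plane, and $\langle\alpha\rangle$ becomes evaluation at $\alpha$. If such a polynomial vanishes on $B\cap(\Lambda_0\cup\dots\cup\Lambda_l)$, it can be divided successively by the equations of $\Lambda_0,\dots,\Lambda_l$. For $l=m-1$ it is therefore zero, which proves the first assertion. For the second, apply this to the polynomial $\alpha\mapsto a_{\alpha\beta}$.
\end{proof}

\section{Higher Nash blowups of toric surfaces}

In this section $S=\C[\Gamma]$, where $\Gamma=\sigma^\vee\cap\Z^2$. The normalization of $Y$ is a toric surface \cite{D}. The interior rays of its fan are the monomial valuations which appear on $Y$.

\subsection{Chains of three $(-2)$-curves}

\begin{Lem}\label{columns}
Suppose that $\Gamma=\{(i,j)\mid i\in\Z,\ j\geq h_i\}$ with $h_i\in\Z$. Let $w$ be a linear form with $w(0,1)=1$, and put $\lambda_i=w(i,h_i)$. Suppose that there are $b_+,b_->0$ with
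\[
\lambda_{i+1}-\lambda_i\geq b_+\quad(i\geq0),\qquad \lambda_{i-1}-\lambda_i\geq b_-\quad(i\leq0).
\]
Enumerate the columns as $i_0,i_1,\dots$ so that $\lambda_{i_l}$ is non-decreasing. Let $B$ consist of the lowest $m-l$ points of column $i_l$ for each $l<m$.

Then $B$ is a base. If $\alpha\in\Gamma\setminus B$ and $\beta\in B$ lie in columns $i_l$ and $i_{l'}$, and $a_{\alpha\beta}\neq0$, then $l\geq l'$. Moreover, with $\delta=\lambda_{i_l}-\lambda_{i_{l'}}\geq 0$,
\begin{equation}\label{gap}
w(\alpha-\beta)\geq\delta+1-(l-l')\geq\delta\left(1-\frac1{b_+}-\frac1{b_-}\right).
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{lines}, only \eqref{gap} needs proof. The first inequality follows from $w(\alpha)\geq\lambda_{i_l}+m-l$ and $w(\beta)\leq\lambda_{i_{l'}}+m-l'-1$. Among the $l-l'+1$ integers $i_{l'},\dots,i_l$, at most $\delta/b_++1$ are non-negative and at most $\delta/b_-+1$ are negative. This gives the second.
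\end{proof}

\begin{Prop}\label{chain}
If $\widetilde X$ contains a chain of three $(-2)$-curves, then $Y$ is singular.
\end{Prop}

\begin{proof}
Choose coordinates in which the three rays and their two neighbors are $(i,1)$ with $-2\leq i\leq2$. All exceptional curves have self-intersection at most $-2$, so the second coordinates of the ray generators do not decrease as we move outwards. Hence $\sigma$ is generated by $(-a,1)$ and $(b,1)$ for some rational $a,b\geq2$. Then $h_i=\lceil ai\rceil$ and $h_{-i}=\lceil bi\rceil$ for $i\geq0$.

Apply Lemma \ref{columns} with $w=(0,1)$ and $b_\pm=2$, putting the negative column first in case of a tie. If $a_{\alpha\beta}\neq0$, then $w(\alpha-\beta)\geq0$. In case of equality, both counts in the proof of that lemma are attained. Then each of the values $\lambda_{i_{l'}}$ and $\lambda_{i_l}$ is taken by both a negative and a non-negative column among $i_{l'},\dots,i_l$. Column $0$ is tied with no other, so $i_{l'}\leq-1$ and $i_l\geq1$.

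By \eqref{toriccoef} and Lemma \ref{chart}, $Y$ thus has a chart $\Spec\C[\Gamma']$ such that every non-zero $\gamma\in\Gamma'$ either has $w(\gamma)>0$ or equals $(q,0)$ with $q\geq2$. Suppose that $Y$ is smooth. Then $\Gamma'$ is saturated, and $w$ spans an edge of its dual cone by Lemma \ref{resolution} (1). So $\Gamma'$ contains $(1,0)$ or $(-1,0)$, a contradiction.
\end{proof}

\subsection{The normalization in type $A_k$}

For the rest of this section $X=(xy=z^{k+1})$.

\begin{Lem}\label{small}
If $n<k$, then the normalization of $Y$ is singular.
\end{Lem}

\begin{proof}
Take the exceptional curve of $\widetilde X$ with $v(x)=v(z)=1$ and $v(y)=k\geq m$. The monomials of value less than $m$ are the $x^iz^j$ with $i+j<m$. They form a base, all of whose coefficients have positive value. Now apply Lemmas \ref{appear} and \ref{resolution} (1).
\end{proof}

\begin{Prop}\label{Anormal}
If $k\geq4$, then the normalization of $Y$ is singular.
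\end{Prop}

\begin{proof}
Put $d=k+1$. By Lemma \ref{small} we may assume $m\geq d\geq5$. For rational $\rho\in[\frac3{10},\frac7{10}]$, define $w_\rho$ by the values $d\rho,\ d(1-\rho),\ 1$ on $x,y,z$. Apply Lemma \ref{columns} to the columns $\{x^iz^l\}_{l\geq0}$ and $\{y^jz^l\}_{l\geq0}$, with $b_+=d\rho$ and $b_-=d(1-\rho)$. Here $1/b_++1/b_-<1$.

By \eqref{gap}, a coefficient of value $0$ requires $\delta=0$ and $l=l'+1$. This means that $w_\rho(x^i)=w_\rho(y^j)$ for some $i,j\geq1$ with $i+j=l\leq m$. Conversely, given such $i$ and $j$, interchanging the two columns replaces one element $\beta$ of $B$ by an element $\alpha$ of the same value. Both sets are bases, so $a_{\alpha\beta}\neq0$. By Lemma \ref{appear}, $w_\rho$ appears if and only if the denominator of $\rho$ is at most $m$.

Suppose that the fan is regular. The pairs $(w(x),w(y))$ for integral $w$ form the lattice $\{(a,b)\in\Z^2 : d\mid a+b\}$. The primitive vector for a reduced fraction $\rho=j/q$ is $\frac d{\gcd(d,q)}(j,q-j)$. So consecutive Farey fractions with denominators $q,q'$ span a cone of index $d/(\gcd(d,q)\gcd(d,q'))$, and regularity forces $d\mid qq'$.

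Let $q$ be the largest odd number not exceeding $m$. The two successors of $\frac12$ in the Farey sequence of order $m$ have denominators $q$ and $q-2$, and are at most $\frac23$. Thus $d$ divides $2q$ and $q(q-2)$, and so $d\mid q$.

If $m\geq7$, the third successor is also at most $\frac23$. Its denominator $q'$ is $q-4$, except that $q'=8$ for $m=8$. In both cases $(q-2)q'$ is prime to $d$, a contradiction.

If $m=5$ or $6$, then $d=5$. The valuation $(10,5)$, with $\rho=\frac23$, appears. Its center on $\widetilde X$ is the intersection of the curves $(3,2)$ and $(4,1)$. By Lemma \ref{resolution} (2), $(7,3)$ appears as well. But it has $\rho=\frac7{10}$, and $10>m$.
\end{proof}

\subsection{The types $A_1$ and $A_2$}

\begin{Prop}\label{A12}
If $k=1$, then $Y=\widetilde X$. If $k=2$ and $n\geq2$, then $Y$ is the blowup of $\widetilde X$ at the intersection of its two exceptional curves.
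\end{Prop}

\begin{proof}
Consider the following two families in $S$, the second only for $k=2$:
\begin{align*}
&(x-1)^i(z-x)^f\left(\tfrac{(z-x)^{k+1}}x\right)^j && (f\leq k),\\
&(x-1)^e(z-1)^f(y+x-3z+1)^i\left(\tfrac{(x-z)^3}x\right)^j && (e\leq1,\ f\leq2).
\end{align*}
Index their members $g_\alpha$ by $\chi^\alpha=x^iy^jz^f$ and $\chi^\alpha=x^{e+2j}y^iz^f$ respectively. Each monomial of $S$ occurs once in each family. Put $|\alpha|=i+f+(k+1)j$ and $|\alpha|=e+f+2i+3j$ respectively, so that $g_\alpha\in\m^{|\alpha|}$. In both cases $\sum_\alpha T^{|\alpha|}=(1-T)^{-2}$. Hence $B=\{\alpha: |\alpha|<m\}$ has $N$ elements.

Put $(p,q)=(x,z/x)$ for the first family and $(p,q)=(x/z,y/x)$ for the second. Then $S\subset\C[p,q]$, and $g_\alpha/\chi^\alpha$ is a polynomial in $p^{-1},q^{-1}$ with constant term $1$. Using the relations $g_\alpha\in\m^m$ for $\alpha\notin B$ repeatedly, we reduce any monomial to a combination of those in $B$. The process stops because the degree in $p,q$ decreases. So $B$ is a base and $S[c_{\alpha\beta}]\subset\C[p,q]$.

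If $\chi^{\alpha-\beta}$ is $p$ or $q$, then $-a_{\alpha\beta}$ is simply the coefficient of $\chi^\beta$ in $g_\alpha$. This is non-zero for the following pairs, all with $|\alpha|=m$ and $|\beta|=m-1$:
\[
\begin{array}{c|c|c|c|l}
\text{family}&\chi^\alpha&\chi^\beta&\chi^{\alpha-\beta}&\\ \hline
1&x^{m-k-1}y&x^{m-k-1}z^k&z/x&\\
2&y^iz^f&xy^{i-1}z^f&y/x&m=2i+f,\ f\leq1\\
2&x^2y^iz^f&xy^iz^{f+1}&x/z&m=3+2i+f,\ f\leq1.
\end{array}
\]
Hence $S[c_{\alpha\beta}]=\C[p,q]$. These charts and their images under $x\leftrightarrow y$ form the surface in the statement. It is open in $Y$ and proper over $X$, so it equals $Y$.
\end{proof}

\section{Higher Nash blowups of the $D_k$-singularities}

\begin{Note}
Put $r=k-2\geq2$ and $X=(x^2=z(y^2-z^r))$.
\begin{enumerate}
\item $X$ is the quotient of $(\xi\xi'=\zeta^{2r})$ by the involution $(\xi,\xi',\zeta)\mapsto(\xi',\xi,-\zeta)$, with $x=\zeta(\xi-\xi')/2$, $y=(\xi+\xi')/2$ and $z=\zeta^2$. We put $L=\C(\xi,\zeta)$, $\chi^{(i,j)}=\xi^i\zeta^j$ and $\kappa=\xi'/\xi=\chi^{(-2,2r)}$.
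\item On the minimal resolution of the cover, the involution fixes only two points, both on the middle curve. Resolving their images in the quotient gives $\widetilde X$. So for $0\leq l<r$ there is a point $Q_l\in\widetilde X$ with formal coordinates $\xi/\zeta^l$ and $\zeta^{l+1}/\xi$.
\item Let $I=\Z_{\geq0}^2\setminus\{(0,j)\mid j\text{ odd}\}$. A basis of $S$ indexed by $I$ is given by $e_{(0,j)}=\zeta^j$ and $e_{(i,j)}=(\xi^i+(-1)^j\xi'^i)\zeta^j$ for $i\geq1$.
\item For $0\leq l<m$, list the columns of $I$ in the order $1,\dots,l,0,l+1,l+2,\dots$, and let $B_l$ consist of their lowest $m,m-1,\dots,1$ points.
\end{enumerate}
\end{Note}

The cover is \'etale over $P$, so again $V=L\otimes\C[\Z^2]/\m^m$. For $\alpha=(i,j)$ with $i\geq1$,
\[
[e_\alpha]=\chi^\alpha\left(\langle\alpha\rangle+(-1)^j\kappa^i\langle\alpha+i(-2,2r)\rangle\right).
\]
Hence any $B\subset I$ for which the $\langle\beta\rangle$ form a basis is a base, and
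\begin{equation}\label{Dcoef}
c_{\alpha\beta}\in\chi^{\alpha-\beta}\left(a_{\alpha\beta}+\kappa\,\C[\kappa]_{(\kappa)}\right).
\end{equation}
By Lemma \ref{lines} this applies to every $B_l$.

\begin{Prop}\label{D}
If $(k,n)\neq(4,2)$, then $Y$ is singular.
\end{Prop}

\begin{proof}
Put $h=\lfloor m/2\rfloor$. Define a monomial valuation $v$ and a monomial $u$ by
\[
(v(\xi),v(\zeta),u)=
\begin{cases}
(1,\,1,\,\xi/\zeta)&\text{if }m=2h,\\
(h+1,\,h,\,\xi^h/\zeta^{h+1})&\text{if }m=2h+1.
\end{cases}
\]
Then $v(\kappa)$ is $2r-2$ in the first case and $2(r-1)h-2$ in the second. Our assumption gives $v(\kappa)\geq2$, and in particular $v(\xi)/v(\zeta)<r$.

Let $t=\zeta$ if $v(\zeta)=1$, and $t=\xi/\zeta$ otherwise. The conditions of Lemma \ref{cusp} on $u,t$ hold at $Q_l$ for $l=\lfloor v(\xi)/v(\zeta)\rfloor$. The ring $\mathcal A$ of that lemma contains every element of value at least $2$. It also contains every monomial of non-negative value with non-negative exponent of $\xi$. In particular $S\subset\mathcal A$.

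We use the base
\[
B=B_{h-1}=\{(i,j)\in I\mid i+j<m,\ \text{or } i+j=m \text{ and } i<h\}\cup\{\beta_0\},
\]
where $\beta_0=(0,2m-2h)$. We have $v\leq v(\beta_0)$ on $B$ and $v\geq v(\beta_0)$ on $I\setminus B$. For even $m$ this is clear. For odd $m$ it follows from $v(i,j)=h(i+j)+i$ and $v(\beta_0)=h(m+1)$. By \eqref{Dcoef}, every $c_{\alpha\beta}$ has non-negative value, and differs from $a_{\alpha\beta}\chi^{\alpha-\beta}$ by an element of value at least $2$.

Replacing $\beta_0$ by $\alpha_0=(h,m-h)$ turns $B$ into $B_h$, so $a_{\alpha_0\beta_0}\neq0$. Since $\chi^{\alpha_0-\beta_0}$ is a positive power of $u$, the valuation $v$ appears by Lemma \ref{appear}.

Let $\alpha=(i,j)\in I\setminus B$. If $i=0$, then $v(\alpha)\geq v(\beta_0)+2$, so $c_{\alpha\beta}\in\mathcal A$. If $i\geq1$ and $a_{\alpha\beta}\neq0$, then $\beta$ lies in one of the columns $0,\dots,i$ by Lemma \ref{lines}, so $\chi^{\alpha-\beta}\in\mathcal A$. Thus all coefficients lie in $\mathcal A$, and Lemmas \ref{chart} and \ref{cusp} finish the proof.
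\end{proof}

\begin{Prop}\label{D4}
If $(k,n)=(4,2)$, then $Y$ is singular.
\end{Prop}

\begin{proof}
After a linear change of coordinates, $X=(x^2=y^3+z^3)$. Give $x,y,z$ the weights $3,2,2$, and let $P_1=(a,b,c)\in X$ with $a\neq0$. As $t\to0$, the limit of $(t\cdot P_1)^{(2)}$ is defined by the top-weight forms of the elements of $\m_{P_1}^3$.

Polynomials in $y,z$ of degree at most $2$ span $S/\m_{P_1}^3$, so the limit ideal contains $S_{\geq5}$. Subtracting from $x$ the second Taylor polynomial of $\sqrt{y^3+z^3}$, we see that it also contains
\[
H=(b^4+4bc^3)\,y^2-6b^2c^2\,yz+(c^4+4b^3c)\,z^2 .
\]
Since $\dim S/S_{\geq5}=7$, the limit ideal is $\C H+S_{\geq5}$.

The ideals $\C H'+S_{\geq5}$ with $0\neq H'\in S_4$ form a projective plane in $\Hilb_6(X)$. The central curve of $\widetilde X$ is the line with coordinates $(b:c)$. If $Y$ were smooth, its strict transform would be a smooth curve in this plane, parametrized birationally by $(b:c)\mapsto H$. The three coefficients of $H$ have no common zero, so this curve would be a smooth rational plane quartic, which is impossible.
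\end{proof}

\begin{Rem}\label{D4normal}
For $(k,n)=(4,2)$, the normalization of $Y$ is $\widetilde X$. To see that $\widetilde X\dashrightarrow Y$ is a morphism, it suffices to find bases with regular coefficients at the $\C^*$-fixed points. On the central curve away from the three nodes, take $1,x,y,z$ and two of $y^2,yz,z^2$, omitting one which occurs in $H$. By symmetry there remain $Q_1$ and $Q_0$. By \eqref{Dcoef}, the base $B_1$ works at $Q_1$. At $Q_0$ replace its element $(1,2)$ by $(2,1)$, and apply Lemma \ref{lines} to the rows. This exchange shows that the three outer curves appear, and the central curve appears because $H$ varies. So the morphism is finite.
\end{Rem}

\section{Higher Nash blowups of $E_6$, $E_7$ and $E_8$}

We now work near the ramification curve $x=0$ of a double plane. The method also applies to the normalization in type $D_k$ for $k\geq6$.

\subsection{Jets near the ramification curve}

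\begin{Note}
Let $X=(x^2=F(y,z))$, with the following data. The triple $(d_x,d_y,d_z)$ gives the weights of the $\C^*$-action.
\[
\begin{array}{c|c|c|c|c|c}
&F&(d_x,d_y,d_z)&y_0&\lambda&(\mu,\mu')\\ \hline
D_{r+2}\ (r\geq4)&z(y^2-z^r)&(r+1,r,2)&1&0&(r/2,\,r/2+1)\\
E_6&y^3-z^4&(6,4,3)&1&2&(3,3)\\
E_7&y^3-yz^3&(9,6,4)&0&1&(4,6)\\
E_8&y^3-z^5&(15,10,6)&1&3&(7,9)\\
E_8&y^3-z^5&(15,10,6)&1&5&(9,9)
\end{array}
\]
\begin{enumerate}
\item Put $P_0=(0,y_0,1)$, $\tau=z-1$ and $\ell=y-y_0-(d_y/d_z)y_0\tau$. Write $F=G(\ell,\tau)$. Then $G(0,0)=0$ and $G_\ell(0,0)\neq0$, and Euler's identity gives $G_\tau(0,0)=0$.
\item For $\alpha=(\epsilon,i,j)\in\{0,1\}\times\Z_{\geq0}^2$, put $g_\alpha=x^\epsilon\ell^i\tau^j$ and
\[
|\alpha|=\epsilon+2i+j,\qquad d(\alpha)=d_x\epsilon+d_yi+d_zj,\qquad W(\alpha)=\mu|\alpha|+\mu'\epsilon .
\]
The $g_\alpha$ form a basis of $S$, and $g_\alpha\in\m_{P_0}^{|\alpha|}$. The set $B=\{\beta:|\beta|<m\}$ has $N$ elements, so it indexes a basis of $S/\m_{P_0}^m$.
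\item Let $T$ be the set of all $\alpha=(0,i,j)$ with $|\alpha|=m$ and $i\geq1$. It is not empty. For $\alpha\in T$, put $\alpha'=(1,i-1,j)\in B$.
\item Let $\theta=F_y\partial_x+2x\partial_y$, a derivation of $S$. Define a $\C[[s]]$-point $P(s)$ by $f(P(s))=(\exp(s\theta)f)(P_0)$. It is a formal parametrization of the curve $z=1$ at $P_0$. By Nakayama's lemma there are unique $b_{\alpha\beta}\in\C[[s]]$ with
\[
g_\alpha\equiv\sum_{\beta\in B}b_{\alpha\beta}\,g_\beta\mod\m_{P(s)}^m .
\]
\end{enumerate}
\end{Note}

\begin{Lem}\label{flow}
Let $\alpha\notin B$ and $\beta\in B$.
\begin{enumerate}
\item We have $\ord_sb_{\alpha\beta}\geq\varphi(\alpha)-\varphi(\beta)$ for $\varphi=|\cdot|$ and for $\varphi=i$. In type $E_7$ this also holds for $\varphi=\epsilon+2i$.
\item If $j(\beta)<j(\alpha)$, then $b_{\alpha\beta}=0$.
\item Let $\alpha=(0,i,j)\in T$. Modulo $s^2$ we have $b_{\alpha\alpha'}\equiv2is$, and $b_{\alpha\beta}\equiv0$ for $\beta\neq\alpha'$.
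\end{enumerate}
\end{Lem}

\begin{proof}
We have
\[
\theta(\ell^i\tau^j)=2i\,x\ell^{i-1}\tau^j,\qquad
\theta(x\ell^i\tau^j)=(G_\ell\,\ell^i+2i\,G\,\ell^{i-1})\tau^j .
\]
So if $g_\gamma$ occurs in $\theta g_\alpha$, then $j(\gamma)\geq j(\alpha)$, and $\varphi(\gamma)\geq\varphi(\alpha)-1$ for each $\varphi$ in (1). For $\varphi=\epsilon+2i$ we use that $\ell$ divides $G$ in type $E_7$.

The automorphism $\exp(-s\theta)$ of $S[[s]]$ carries the ideal of $P_0$ to that of $P(s)$. Hence, for $\alpha\notin B$,
\[
g_\alpha\equiv s\,\theta g_\alpha-\frac{s^2}{2}\,\theta^2g_\alpha+\cdots\mod\m_{P(s)}^m .
\]
Substitute these relations repeatedly for the terms whose index is outside $B$. The process converges $s$-adically. Every term $s^lg_\gamma$ that it produces has $\varphi(\gamma)\geq\varphi(\alpha)-l$ and $j(\gamma)\geq j(\alpha)$, which gives (1) and (2). The linear term gives (3).
\end{proof}

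The point $P=t\cdot P(s)$ is a generic point of $X$, and it embeds $K$ in $\C((s))(t)$. We take this field as $L$, adjoining $\sqrt t$ if $\mu\notin\Z$. Let $v=v_\lambda$ be the monomial valuation with $v(t)=1$ and $v(s)=\lambda$. Put
\[
e_\alpha=t^{d(\alpha)}g_\alpha(t^{-d_x}x,\,t^{-d_y}y,\,t^{-d_z}z).
\]
Since $d_y\geq d_z$, these elements come from the monomials $x^\epsilon y^iz^j$ by a triangular substitution in $y,z$ over $\C[t]$. So they form a $\C[t]$-basis of $\C[t]\otimes S$. The set $B$ is a base, with coefficients
\begin{equation}\label{Ecoef}
c_{\alpha\beta}=t^{d(\alpha)-d(\beta)}\,b_{\alpha\beta}.
\end{equation}

\begin{Lem}\label{key}
The valuation $v_\lambda$ appears on $Y$ in the two rows of the table with $\mu=\mu'$. It does not appear in the other three.
\end{Lem}

\begin{proof}
In the five rows, $W(\alpha)-d(\alpha)$ is respectively
\[
(r/2-2)j,\qquad 2i,\qquad\epsilon+2i,\qquad|\alpha|+2i,\qquad3|\alpha|+2i .
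\]
So \eqref{Ecoef} and Lemma \ref{flow} (1), (2) give, in every row,
\begin{equation}\label{estimate}
v(c_{\alpha\beta})\geq W(\alpha)-W(\beta).
\end{equation}
Every row also satisfies
\begin{equation}\label{balance}
\lambda+\mu'-\mu=d_x-d_y .
\end{equation}

Let $\mu=\mu'$. Then $W(\alpha)\geq\mu m\geq W(\beta)$ for $\alpha\notin B$ and $\beta\in B$, so all coefficients have non-negative value. For $\alpha\in T$, the residue of $c_{\alpha\alpha'}$ is that of $2is/t^\lambda$, which is not constant. By Lemma \ref{appear}, $v$ appears.

In the other rows $\mu<\mu'\leq2\mu$. Let $B'$ be obtained from $B$ by replacing $\alpha'$ with $\alpha$ for every $\alpha\in T$. Then
\[
B'=\{\alpha\mid W(\alpha)\leq\mu m\}\setminus\{(0,0,m)\}.
\]
Put $\hat e_\alpha=t^{-W(\alpha)}[e_\alpha]$. By \eqref{estimate}, all $\hat e_\alpha$ lie in the lattice $\Lambda$ spanned by $(\hat e_\beta)_{\beta\in B}$ over the valuation ring of $v$. By Lemma \ref{flow} (3), $\det(b_{\alpha\gamma'})_{\alpha,\gamma\in T}$ has order exactly $\#T$ in $s$. Hence the determinant of $(\hat e_\beta)_{\beta\in B'}$ with respect to $(\hat e_\beta)_{\beta\in B}$ has value
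\[
\#T\cdot(\lambda+d_y-d_x+\mu'-\mu),
\]
which is $0$ by \eqref{balance}. So $B'$ also indexes a basis of $\Lambda$. It is therefore a base, and its coefficients satisfy \eqref{estimate} as well.

Now $[e_{(0,0,m)}]=[(z-t^{d_z})^m]=0$, and every other $\alpha\notin B'$ has $W(\alpha)>\mu m$. Thus all coefficients of $B'$ have positive value. By Lemma \ref{appear}, $v$ does not appear.
\end{proof}

\subsection{Singularity of the higher Nash blowups}

We recall how $\widetilde X$ is obtained from the $\C^*$-action (see \cite{OW}). The weighted blowup of $X$ extracts the central curve, whose valuation is $v_0$. The surface $\widetilde X$ is the minimal resolution of the cyclic quotient singularities of this weighted blowup.

At the limit point of the orbit of $P_0$, the weighted blowup is formally the quotient of the $(t,s)$-plane by the stabilizer of $P_0$. For $E_6$, $E_7$ and $E_8$ the stabilizer has order $1$, $4$ and $2$ respectively. Since $d_x\equiv1$ modulo this order, it acts by $(t,s)\mapsto(\omega t,\omega^{-1}s)$.

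\begin{Prop}\label{E78}
In types $D_k$ $(k\geq6)$, $E_7$ and $E_8$, the normalization of $Y$ is singular.
\end{Prop}

\begin{proof}
In type $D_k$, the valuation $v_0$ is that of the central curve. In type $E_7$, the valuation $v_1$ is that of the middle curve over the $A_3$-point just described. By Lemma \ref{key} neither appears, so Lemma \ref{resolution} (1) applies.

In type $E_8$, there is a point of $\widetilde X$ with formal coordinates $(t^2,s/t)$. In these coordinates $v_3$ and $v_5$ are proportional to $(1,1)$ and $(1,2)$. Since $v_5$ appears and $v_3$ does not, Lemma \ref{resolution} (2) applies.
\end{proof}

\begin{Prop}\label{E6}
In type $E_6$, the surface $Y$ is singular.
\end{Prop}

\begin{proof}
Here $(t,s)$ are formal coordinates at a point of $\widetilde X$. The valuation $v_2=(1,2)$ appears by Lemma \ref{key}. The monomials $u=t^2/s$ and $t$ satisfy the conditions of Lemma \ref{cusp}. Put $\mathfrak a=t^2\,\C((u))[[t]]$, and note that $s,x,y,z\in\mathfrak a$.

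By \eqref{Ecoef} and Lemma \ref{flow} (1),
\[
c_{\alpha\beta}\in t^{W(\alpha)-W(\beta)}\,u^{i(\beta)-i(\alpha)}\,\C[[s]].
\]
The exponent of $t$ is a non-negative multiple of $3$. So all $c_{\alpha\beta}$ lie in the local ring $\C((u))+\mathfrak a$, and the $[e_\alpha]$ span a free module $\Lambda$ of rank $N$ over this ring.

Only the finitely many $[e_\alpha]$ with $W(\alpha)\leq3m$ can have non-zero image in $\Lambda/\mathfrak a\Lambda\cong\C((u))^N$. These images span a free $\C[[u]]$-module of rank $N$, and we can choose a basis of it among them. By Nakayama's lemma, the corresponding $[e_\alpha]$ form a basis of $\Lambda$. We obtain a base whose coefficients lie in $\C[[u]]+\mathfrak a\subset\mathcal A$. Since $\mathcal A$ contains $S$ and $t$, Lemmas \ref{chart} and \ref{cusp} show that $Y$ is singular.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Higher Nash blowups commute with completion at a point \cite[Section 1]{Y1}. So for (1) and (3) it suffices to consider the standard equations used above. If the normalization of $Y$ is singular, then so is $Y$.

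Assertion (2) is Proposition \ref{chain}. For (1), the types $A_1$ and $A_2$ are settled by Proposition \ref{A12} and Lemma \ref{small}, and the types $A_k$ with $k\geq3$ by Proposition \ref{chain}. Type $D$ is settled by Propositions \ref{D} and \ref{D4}, and type $E$ by Propositions \ref{E78} and \ref{E6}. Assertion (3) follows from Propositions \ref{Anormal} and \ref{E78}, together with \cite{T1} for $A_3$.
\end{proof}

\begin{thebibliography}{OW}
\bibitem[C]{C} Ch\'avez-Mart\'inez, E. \textit{Factorization of the normalization of the Nash blow-up of order $n$ of $\mathcal A_n$ by the minimal resolution}, arXiv:2106.11206.
\bibitem[CF]{CF} Cruz-Fuentes, A. \textit{Classification of normal toric surfaces resolved by a single Nash blowup}, arXiv:2511.22021.
\bibitem[D]{D} Duarte, D. \textit{Higher Nash blowup on normal toric varieties}, J. Algebra \textbf{418} (2014): 110--128.
\bibitem[DN]{DN} Duarte, D., N\'u\~nez-Betancourt, L. \textit{Higher Nash blowups of normal toric varieties in prime characteristic}, arXiv:2002.07081.
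\bibitem[GS]{GS} Gonzalez-Sprinberg, G. \textit{R\'esolution de Nash des points doubles rationnels}, Ann. Inst. Fourier \textbf{32}, no. 2 (1982): 111--178.
\bibitem[H]{H} Haiman, M. \textit{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998): 201--224.
\bibitem[OZ]{OZ} Oneto, A., Zatini, E. \textit{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Torino \textbf{49} (1991): 71--82.
\bibitem[OW]{OW} Orlik, P., Wagreich, P. \textit{Isolated singularities of algebraic surfaces with $\C^*$ action}, Ann. of Math. (2) \textbf{93} (1971): 205--228.
\bibitem[R]{R} Radon, J. \textit{Zur mechanischen Kubatur}, Monatsh. Math. \textbf{52} (1948): 286--300.
\bibitem[T1]{T1} Toh-yama, R. \textit{Higher Nash blowups of the $A_3$-singularity}, arXiv:1804.11050.
\bibitem[T2]{T2} Toh-yama, R. \textit{Some computations on higher Nash blowups of toric surfaces}, Kyoto University repository (2017).
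\bibitem[Y1]{Y1} Yasuda, T. \textit{Higher Nash blowups}, Compositio Math. \textbf{143} (2007): 1493--1510.
\bibitem[Y2]{Y2} Yasuda, T. \textit{Universal flattening of Frobenius}, Amer. J. Math. \textbf{134} (2012): 349--378.
\end{thebibliography}

\end{document}
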